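\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{A short proof of sum--maximum independence\\ for high-dimensional independence tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum of squares and the largest magnitude of the off-diagonal sample covariances are the two standard statistics for testing independence of $p$ variables from $n$ observations. Li and Xue (2015) showed that, for sub-Gaussian data with $\log p=o(n^{1/6})$, their joint distribution factorizes up to a uniform error of order $\min(p^{-1/5},\sqrt{n/p})$. We give a short, self-contained proof. It uses no inclusion--exclusion, no information about the distribution of the maximum, and no central limit theorem for the sum. It rests on a martingale expansion and on the fact that at most two variables can be indispensable for the maximum to exceed a given level. The proof gives the better rate $\sqrt{(\log p)^3/p}$ in the wider range $\log p\le c_0n$. It also applies to Spearman's rank correlations.
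\end{abstract}

\section{Introduction}

Many procedures for high-dimensional data assume that the measured variables are independent, so this assumption has to be tested. Given $n$ independent observations of a random vector $(x_1,\ldots,x_p)'$ with centered, standardized coordinates, the null hypothesis is
$$
\mathbf{H}_0:\ \text{the coordinates } x_1,\ldots,x_p \text{ are independent.}
$$
The dimension $p$ may be far larger than $n$. Two statistics built from the sample covariances $\hat\sigma_{ij}$ are in common use.
\begin{itemize}
\item Many weak correlations are detected by $S_n=\sum_{i<j}\hat\sigma_{ij}^2$. Statistics of this type have normal limits \citep{czz}.
\item A few strong correlations are detected by $L_n=\max_{i<j}|\hat\sigma_{ij}|$. Statistics of this type have Gumbel limits \citep{jiang,caijiang}.
\end{itemize}
Combining the two requires their joint null distribution. The main theorem of \citet[Theorem 1]{lixue} says that $S_n$ and $L_n$ are asymptotically independent. For sub-Gaussian entries and $\log p=o(n^{1/6})$, the error is $O(\min(p^{-1/5},\sqrt{n/p}))$, uniformly in both thresholds.

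Their proof expands $\{L_n>y\}$ by the Bonferroni inequalities to an order that grows like $\log p$, and deletes from $S_n$ the variables involved in each term. It needs joint tail estimates for that many covariances, a Poisson approximation, and three ranges of $y$. It also needs Berry--Esseen bounds for $S_n$ in two regimes of $p$. Related independence results were later obtained by \citet{he}, \citet{feng22,feng24}, \citet{hk} and \citet{yu}. The closest work to ours is that of \citet{shi}, who turned the Bonferroni and deletion scheme into a short general criterion, with the setting of Li and Xue among its examples. The criterion is formulated at a fixed level $y$. Its inputs include the binomial moments of the number of exceedances and the concentration function of the sum, and Shi notes that a growing Bonferroni order may still be needed for a uniform rate. For U-statistics of a Poisson process, \citet{bp} proved independence of normal and Poisson limits by a different route, the Malliavin--Stein method.

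In this paper we do not expand the maximum at all. We expand the indicator of $\{S_n\le z\}$ into martingale differences, one for each variable. The $k$-th difference contributes to the covariance with $\{L_n>y\}$ only when every exceedance involves the $k$-th variable, and this can happen for at most two values of $k$. It then remains to show that $S_n$ is unlikely to fall in a short interval, which follows by resampling one variable at a time. The only outside results needed for the theorem of Li and Xue are the inequalities of Doob, Hoeffding and Bernstein. The argument is the same for every $y$ and every ratio $p/n$.

Section 2 states the two lemmas and the main theorem, and Section 3 gives the version for ranks. Section 4 is a brief discussion. All proofs are in Section 5.

\section{Joint Limiting Law}

We begin with two lemmas on general sums over pairs. Write $\|\xi\|_r=(E|\xi|^r)^{1/r}$, and write $|a|$ for the Euclidean length of a vector $a$. Let $X_1,\ldots,X_p$ be independent random vectors, with $p\ge3$. Let $h$ be a symmetric kernel such that each $h_{ij}=h(X_i,X_j)$ is square integrable. Put
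$$
U=\sum_{i<j}h_{ij},\qquad R_k=\sum_{j\ne k}(h_{kj}-Eh_{kj}),\qquad V_k=\Var(R_k\mid X_j,\ j\ne k).
$$
Thus $U-R_k$ does not depend on $X_k$. Set $q=2\log p\ge 2$, and let $s,\delta>0$ be any numbers such that
\begin{equation}\label{scales}
\|R_k\|_2\le s\quad\text{and}\quad \|R_k\|_q\le \frac{\delta}{2e}\qquad\text{for all }k.
\end{equation}
Call $A$ a \emph{pair event} if $A=\bigcup_{i<j}A_{ij}$, where each $A_{ij}$ is determined by $(X_i,X_j)$.

\begin{lemma}\label{decouple}
For every pair event $A$ and every $z\in\mathbb{R}$,
$$
\big|P(\{U\le z\}\cap A)-P(U\le z)P(A)\big|\le 4\Big\{P(|U-z|\le\delta)+\frac2p\Big\}\log p .
$$
\end{lemma}

\begin{lemma}\label{smallball}
For every $w>0$ and every $z\in\mathbb{R}$,
$$
P(|U-z|\le\delta)\le \max_kP(V_k<w)+\frac{6\delta s}{w\sqrt p}+\frac{\delta^2}{wp^2}.
$$
\end{lemma}

\textbf{Remark 1}: Expanding a covariance one coordinate at a time is a standard device. Events that can be verified from few coordinates are exploited, in other ways, by \citet{talagrand} and \citet{osss}. The idea that deleting a few columns hardly changes the sum is already in \citet{lixue}. What Lemma \ref{decouple} adds is that deleting one column at a time is enough, whatever the probabilities of the $A_{ij}$. Lemma \ref{smallball} is an instance of the concentration inequality approach in Stein's method \citep{chenshao}, in the exchangeable pair form of \citet{shaosu} and \citet{chenfang}.

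\smallskip
Now let $X_1,\ldots,X_p$ be the columns of the data matrix $(x_{lj})_{n\times p}$, and let $\hat\sigma_{ij}=X_i'X_j/n$. We work under the assumption of Li and Xue:
\begin{itemize}
\item[(C1)] The $x_{lj}$ are i.i.d., with $Ex_{11}=0$, $Ex_{11}^2=1$ and $Ee^{t_0x_{11}^2}<\infty$ for some $t_0>0$.
\end{itemize}
The letters $c$, $c_0$ and $C$ denote positive constants that depend only on the law of $x_{11}$.

\begin{theorem}\label{main}
Assume (C1). There are constants $c_0$ and $C$ such that, whenever $p\ge3$ and $\log p\le c_0n$,
\begin{equation}\label{mainbound}
\sup_{y,z}\big|P(S_n\le z,\ L_n>y)-P(S_n\le z)P(L_n>y)\big|\le C\sqrt{\frac{(\log p)^3}{p}} .
\end{equation}
The same holds with $L_n\ge y$ in both places. In particular, if $n,p\to\infty$ and $\log p=O(n^{1/3})$, then the left side of \eqref{mainbound} is $O(\min(p^{-1/5},\sqrt{n/p}))$.
\end{theorem}

The supremum does not change when $S_n$ and $L_n$ are replaced by strictly increasing functions of themselves, such as the normalizations $b_n(nS_n-a_n)$ and $nL_n^2-4\log p+\log\log p$ of Li and Xue. Hence Theorem \ref{main} contains their Theorem 1. It does not require $p\ge n$ or $Ex_{11}^4>1$.

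\smallskip
\textbf{Remark 2}: As printed, the statement of Li and Xue has ``$\ge y$'' in the joint probability and ``$>y$'' in the marginal one. Their proof uses ``$>y$'' in both, as we do. If $x_{11}$ has a continuous distribution, then $L_n$ has no atoms and the two readings agree. For lattice entries the mixed reading is false. To see this, let $x_{11}$ be uniform on $\{0,\pm\sqrt{3/2}\}$ and let $p=n^4$. Then $L_n$ takes at most $n+1$ values. Letting $z\to\infty$ shows that the mixed supremum is at least $\max_yP(L_n=y)\ge1/(n+1)$, whereas $\sqrt{n/p}=n^{-3/2}$.

\section{Model-Free Joint Limiting Law}

The same two lemmas apply to ranks. Suppose only that the columns are independent and that each consists of i.i.d. continuous variables. Let $F_{lj}$ be the rank of $x_{lj}$ in its column, and put
$$
N_{lj}=\sqrt{\frac{12}{n^2-1}}\Big(F_{lj}-\frac{n+1}{2}\Big),\qquad N_j=(N_{1j},\ldots,N_{nj})'.
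$$
Spearman's correlations are $\hat\rho_{ij}=N_i'N_j/n$. Let $T_n=\sum_{i<j}\hat\rho_{ij}^2$ and $M_n=\max_{i<j}|\hat\rho_{ij}|$.

\begin{theorem}\label{ranks}
There is an absolute constant $C$ such that, for all $n\ge2$ and $p\ge3$,
$$
\sup_{y,z}\big|P(T_n\le z,\ M_n>y)-P(T_n\le z)P(M_n>y)\big|\le C\bigg(\sqrt{\frac{(\log p)^3}{p}}+\frac{\log p}{n^2}\bigg).
$$
The same holds with $M_n\ge y$ in both places.
\end{theorem}

If $n,p\to\infty$ and $\log p=o(n^{1/6})$, the right side is $o(\min(n^2,p)^{-1/5})$. This recovers Theorem 3 of \citet{lixue}, read as in Remark 2.

\section{Discussion}

Theorems \ref{main} and \ref{ranks} are proved without either marginal limit law, and we do not reprove those laws. Any uniform approximations to the marginals can be substituted afterwards by the triangle inequality, which is how Li and Xue pass to their explicit joint limits. Under the hypotheses of Theorem \ref{main}, the proof gives the bound \eqref{mainbound} for every pair event in place of $\{L_n>y\}$. So $S_n$ is also nearly independent of the largest Pearson, Spearman or Kendall correlation, at the same rate. We do not claim that this rate is optimal.

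\section{Proofs}

We quote the inequalities of Hoeffding and Bernstein in the following form; see \citet[Theorems 2.6.3 and 2.8.1]{vershynin}.

\begin{lemma}\label{tools}
(i) Under (C1), $P(|a'X_1|>t)\le2\exp(-ct^2/|a|^2)$ for all nonzero $a\in\mathbb{R}^n$ and all $t>0$.

(ii) Let $\xi_1,\ldots,\xi_m$ be independent, with $P(|\xi_i|>t)\le2e^{-t/b}$ for all $t>0$, and let $Z=\sum_i(\xi_i-E\xi_i)$. Then $P(|Z|>t)\le2\exp\{-c\min(t^2/(mb^2),t/b)\}$. Integrating this tail gives
$$
\|Z\|_r\le Cb\sqrt{rm}\qquad\text{for }2\le r\le 2m.
$$
The constants in (ii) are absolute.
\end{lemma}

\subsection{Proof of Lemma \ref{decouple}}

\begin{proof}
Let $f=I\{U\le z\}$, $E_k=E(\,\cdot\mid X_1,\ldots,X_k)$ and $d_k=E_kf-E_{k-1}f$, so that $f-Ef=\sum_kd_k$. Let $A_k\subset A$ be the union of the $A_{ij}$ with $k\notin\{i,j\}$. The event $A_k$ does not depend on $X_k$, and $d_k$ integrates to zero over $X_k$. Hence $E(d_kI_{A_k})=0$. If $A_{ij}$ occurs, then $A_k$ occurs for every $k\notin\{i,j\}$. Hence $\sum_kI_{A\setminus A_k}\le2$. These two facts give
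\begin{equation}\label{key}
|\Cov(f,I_A)|=\Big|E\sum_kd_kI_{A\setminus A_k}\Big|\le2E\max_k|d_k| .
\end{equation}

To bound the right side, let $B=\{|U-z|\le\delta\}\cup\{\max_k|R_k|>\delta\}$. By \eqref{scales} and Markov's inequality, $P(|R_k|>\delta)\le e^{-q}=p^{-2}$. Therefore $P(B)\le P(|U-z|\le\delta)+1/p$. The variable $f_k=I\{U-R_k\le z\}$ does not depend on $X_k$, and it equals $f$ outside $B$. Thus
$$
|d_k|=|(E_k-E_{k-1})(f-f_k)|\le 2Y,\qquad\text{where } Y=\max_{0\le j\le p}E_jI_B\le1 .
$$
Doob's maximal inequality states that $P(Y>t)\le P(B)/t$. It follows that
$$
EY\le\frac1p+\int_{1/p}^1\frac{P(B)}{t}\,dt\le\Big\{P(B)+\frac1p\Big\}\log p .
$$
By \eqref{key}, $|\Cov(f,I_A)|\le4EY$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{smallball}}

\begin{proof}
Let $U_k$ be obtained from $U$ by replacing $X_k$ with an independent copy. Put $\Delta_k=U-U_k$ and $D_k=E(\Delta_k\mid X_1,\ldots,X_p)$. Then
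$$
E(\Delta_k^2\mid X_1,\ldots,X_p)=D_k^2+V_k,\qquad ED_k^2=EV_k\le s^2,\qquad \|\Delta_k\|_q\le2\|R_k\|_q\le\delta/e .
$$
The decomposition of \citet{hoeffding} reads $U-EU=\sum_k\zeta_k+\sum_{i<j}\zeta_{ij}$, where $\zeta_k=E(U\mid X_k)-EU$ and $\zeta_{ij}=h_{ij}-E(h_{ij}\mid X_i)-E(h_{ij}\mid X_j)+Eh_{ij}$. Each term integrates to zero over each of its arguments. So the terms are orthogonal, $D_k=\zeta_k+\sum_{j\ne k}\zeta_{kj}$, and
$$
E\Big(\sum_kD_k\Big)^2=\sum_kE\zeta_k^2+4\sum_{i<j}E\zeta_{ij}^2\le2\sum_kED_k^2\le2ps^2 .
$$

Let $\psi(u)=\max\{-2\delta,\min(u-z,2\delta)\}$ and $W_k=\Delta_k\{\psi(U)-\psi(U_k)\}$. Since $(U,U_k)$ has the same law as $(U_k,U)$,
\begin{equation}\label{upper}
\sum_kEW_k=2\sum_kE\{\Delta_k\psi(U)\}=2E\Big\{\psi(U)\sum_kD_k\Big\}\le4\delta s\sqrt{2p}\le 6\delta s\sqrt p .
\end{equation}
Next let $H=\{|U-z|\le\delta\}$. We have $W_k\ge0$ because $\psi$ is nondecreasing, and $W_k=\Delta_k^2$ on $H\cap\{|\Delta_k|\le\delta\}$. As $q\ge2$, this gives $W_k\ge\Delta_k^2I_H-\delta^2|\Delta_k/\delta|^q$. Hence
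$$
EW_k\ge E(V_kI_H)-\delta^2e^{-q}\ge w\{P(H)-P(V_k<w)\}-\delta^2p^{-2}.
$$
Sum over $k$, compare with \eqref{upper}, and divide by $wp$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
We may assume that $p$ is large, since the left side of \eqref{mainbound} is at most one. Choosing $c_0$ small then makes $q/\min(n,p)$ smaller than any prescribed constant. Take $h(a,b)=(a'b)^2$. Then $U=n^2S_n$, and $\{L_n>y\}$ and $\{L_n\ge y\}$ are pair events. Put
$$
\kappa=\Var(x_{11}^2),\qquad v=n^2p+\kappa np^2 .
$$
By symmetry it is enough to study $R_1$ and $V_1$.

First we bound the moments of
$$
R_1=\sum_{j\ge2}\big\{(X_1'X_j)^2-|X_1|^2\big\}+(p-1)\big(|X_1|^2-n\big).
$$
Let $2\le r\le\min(n,p)$. By Lemma \ref{tools}, $\||X_1|^2-n\|_r\le C\sqrt{rn}$, and so $\||X_1|^2\|_r\le Cn$. If $\kappa=0$, then $|X_1|^2-n$ vanishes. Given $X_1$, the terms of the first sum are independent and centered, and Lemma \ref{tools} bounds the conditional $L^r$ norm of that sum by $C|X_1|^2\sqrt{rp}$. Thus, for a matrix of any size satisfying (C1),
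\begin{equation}\label{moment}
\|R_1\|_r\le C\sqrt{rv},\qquad 2\le r\le\min(n,p).
\end{equation}
So \eqref{scales} holds with $s=C\sqrt v$ and $\delta=C\sqrt{v\log p}$.

Next we bound $V_1$ from below. Let $\bG=(g_{lm})=\sum_{j\ge2}X_jX_j'$ and $Q=\sum_{l\ne m}g_{lm}^2$. Up to an additive constant, $R_1=X_1'\bG X_1$. The variables $x_{l1}x_{m1}$, $l\le m$, are uncorrelated, so
$$
V_1=\kappa\sum_lg_{ll}^2+2Q\ge\frac{\kappa(\tr\bG)^2}{n}+2Q .
$$
The trace is a sum of $n(p-1)$ independent copies of $x_{11}^2$. By Chebyshev's inequality, it is at least $n(p-1)/2$ with probability at least $1-C/p$. Also $EQ=n(n-1)(p-1)$, and $Q-EQ$ is the sum of the $n$ variables $R_l$ formed from the transposed matrix $(X_2,\ldots,X_p)'$. Applying \eqref{moment} to that matrix gives
$$
\|Q-EQ\|_q\le Cn\sqrt{q(p^2n+pn^2)}\le C\sqrt{\frac{q}{\min(n,p)}}\;EQ\le\frac{EQ}{2e}.
$$
Hence $P(Q<EQ/2)\le e^{-q}=p^{-2}$. Together, these bounds show that $P(V_1<v/16)\le C/p$.

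Lemma \ref{smallball} with $w=v/16$ now gives $P(|U-z|\le\delta)\le C\sqrt{(\log p)/p}$ for all $z$, and Lemma \ref{decouple} gives \eqref{mainbound}. Finally, $\sqrt{(\log p)^3/p}$ is always $O(p^{-1/5})$, and it is $O(\sqrt{n/p})$ when $(\log p)^3=O(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{ranks}}

\begin{proof}
We may assume that $n$ and $p$ are large. The $N_j$ are independent uniform permutations of a fixed vector whose entries sum to zero and lie in $[-\sqrt3,\sqrt3]$. We apply Lemmas \ref{decouple} and \ref{smallball} to them with $h(a,b)=(a'b)^2$, so that $U=n^2T_n$.

First fix $N_1$. Transposing two coordinates of $N_j$ changes $N_1'N_j$ by at most $12$. As in \citet{maurey}, revealing the coordinates of $N_j$ one at a time therefore gives a mean zero martingale with $n$ increments bounded by $12$. Azuma's inequality yields $P(|N_1'N_j|>t\mid N_1)\le2e^{-t^2/(288n)}$. Given $N_1$, the variables $(N_1'N_j)^2$, $j\ge2$, are independent, and their law does not depend on $N_1$. By Lemma \ref{tools}(ii), \eqref{scales} holds with $s=Cn\sqrt p$ and $\delta=Cn\sqrt{p\log p}$.

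Next we bound $V_1$. Let $e_1,\ldots,e_n$ be the standard basis. For $1\le a\le\lfloor n/2\rfloor$ put $u_a=e_{2a-1}-e_{2a}$ and $\eta_{aj}=u_a'N_j$. Define
$$
\phi_j=(\eta_{aj}\eta_{bj})_{a<b}\in\mathbb{R}^{\nu},\qquad \nu=\binom{\lfloor n/2\rfloor}{2},\qquad Q=\Big|\sum_{j\ge2}\phi_j\Big|^2 .
$$
Given the unordered pairs $\{N_{2a-1,j},N_{2a,j}\}$, the signs of the $\eta_{aj}$ are independent and uniform. So the coordinates of $\phi_j$ are centered and uncorrelated. They are bounded by $12$ and have a common variance $\tau$. Any four coordinates of $N_j$ converge in law to independent uniform variables on $[-\sqrt3,\sqrt3]$, so $\tau\to4$ as $n\to\infty$. We may thus assume that $\tau\ge1$.

Let $\bG=\sum_{j\ge2}N_jN_j'$, and condition on $N_2,\ldots,N_p$ and on the unordered pairs of $N_1$. Then $N_1$ is a fixed vector plus $\frac12\sum_a\eta_{a1}u_a$. So $N_1'\bG N_1$ is an affine function of the signs plus $\frac12\sum_{a<b}\eta_{a1}\eta_{b1}u_a'\bG u_b$. Distinct products of signs are orthogonal, so averaging the conditional variance over the unordered pairs gives
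$$
V_1\ge\frac\tau4\sum_{a<b}(u_a'\bG u_b)^2=\frac{\tau Q}{4}.
$$
The terms of $Q=\sum_{j\ge2}|\phi_j|^2+2\sum_{2\le i<j}\phi_i'\phi_j$ are uncorrelated, and $E(\phi_i'\phi_j)^2=\nu\tau^2$ for $i\ne j$. Hence $EQ=(p-1)\nu\tau$ and $\Var Q\le C(p\nu^2+p^2\nu)$. By Chebyshev's inequality, $P(V_1<cn^2p)\le C(p^{-1}+n^{-2})$. Lemma \ref{smallball} with $w=cn^2p$, followed by Lemma \ref{decouple}, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bourguin and Peccati(2014)]{bp}
Bourguin, S. and Peccati, G. (2014). Portmanteau inequalities on the Poisson space: mixed regimes and multidimensional clustering. \emph{Electron. J. Probab.} 19. arXiv:1209.3098.

\bibitem[Cai and Jiang(2011)]{caijiang}
Cai, T. T. and Jiang, T. (2011). Limiting laws of coherence of random matrices with applications to testing covariance structure and construction of compressed sensing matrices. \emph{Ann. Statist.} 39, 1496--1525.

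\bibitem[Chen and Fang(2015)]{chenfang}
Chen, L. H. Y. and Fang, X. (2015). On the error bound in a combinatorial central limit theorem. \emph{Bernoulli} 21, 335--359.

\bibitem[Chen and Shao(2007)]{chenshao}
Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13, 581--599.

\bibitem[Chen et~al.(2010)]{czz}
Chen, S. X., Zhang, L.-X. and Zhong, P.-S. (2010). Tests for high-dimensional covariance matrices. \emph{J. Amer. Statist. Assoc.} 105, 810--819.

\bibitem[Feng et~al.(2022)]{feng22}
Feng, L., Jiang, T., Liu, B. and Xiong, W. (2022). Max-sum tests for cross-sectional independence of high-dimensional panel data. \emph{Ann. Statist.} 50, 1124--1143.

\bibitem[Feng et~al.(2024)]{feng24}
Feng, L., Jiang, T., Li, X. and Liu, B. (2024). Asymptotic independence of the sum and maximum of dependent random variables with applications to high-dimensional tests. \emph{Statist. Sinica} 34, 1745--1763.

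\bibitem[He et~al.(2021)]{he}
He, Y., Xu, G., Wu, C. and Pan, W. (2021). Asymptotically independent U-statistics in high-dimensional testing. \emph{Ann. Statist.} 49, 154--181.

\bibitem[Heiny and Kleemann(2023)]{hk}
Heiny, J. and Kleemann, C. (2023). Asymptotic independence of point process and Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.

\bibitem[Hoeffding(1948)]{hoeffding}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

\bibitem[Jiang(2004)]{jiang}
Jiang, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. \emph{Ann. Appl. Probab.} 14, 865--880.

\bibitem[Li and Xue(2015)]{lixue}
Li, D. and Xue, L. (2015). Joint limiting laws for high-dimensional independence tests. arXiv:1512.08819.

\bibitem[Maurey(1979)]{maurey}
Maurey, B. (1979). Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris S\'er. A} 288, 679--681.

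\bibitem[O'Donnell et~al.(2005)]{osss}
O'Donnell, R., Saks, M., Schramm, O. and Servedio, R. (2005). Every decision tree has an influential variable. \emph{Proc. 46th IEEE Symposium on Foundations of Computer Science}, 31--39.

\bibitem[Shao and Su(2006)]{shaosu}
Shao, Q.-M. and Su, Z.-G. (2006). The Berry--Esseen bound for character ratios. \emph{Proc. Amer. Math. Soc.} 134, 2153--2159.

\bibitem[Shi(2026)]{shi}
Shi, H. (2026). A note on the finite-exceedance dependence principle for sum--maximum asymptotic independence. arXiv:2611.03351.

\bibitem[Talagrand(1995)]{talagrand}
Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 73--205.

\bibitem[Vershynin(2018)]{vershynin}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Yu et~al.(2024)]{yu}
Yu, X., Li, D. and Xue, L. (2024). Fisher's combined probability test for high-dimensional covariance matrices. \emph{J. Amer. Statist. Assoc.} 119, 511--524.

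\end{thebibliography}

\end{document}
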